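# Tempered Series and the Unitary Dual of Direct Limit Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the unitary factor representations of $O(p,\infty)$, $U(p,\infty)$ and $Sp(p,\infty)$, for every $p$ and with no admissibility hypothesis. The nontempered ones are parameterized by Langlands data, and we determine explicitly which data are unitary. The tempered ones are locally equivalent to principal series, and we classify them up to that equivalence. For diagonal embedding direct limits not of classical type, every nontrivial factor representation is locally regular modulo the center.

## 1. Introduction

One approaches the unitary dual of a real reductive group in three steps. Harish-Chandra's series give the tempered representations, the Langlands classification reduces the others to these, and one must then decide which Langlands data are unitary. Wolf [W1] opened a program of extending this theory to direct limits $G=\varinjlim G_n$. He constructed the principal series, studied its unitarity for weakly parabolic systems, and posed the problem of the other tempered series. Here we carry out all three steps for the classical limits of finite real rank,
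$$U(p,\infty;\mathbb F)=\varinjlim_n U(p,n;\mathbb F),\qquad \mathbb F=\mathbb R,\ \mathbb C,\ \mathbb H .$$
These are not weakly parabolic.

Representations of $G$ are unitary, on separable Hilbert spaces, and continuous on each $G_n$. One is *tempered* if its restriction to each $G_n$ is tempered. Two are *locally equivalent* if their restrictions to each $G_n$ are quasi-equivalent. Quasi-equivalence is written $\approx$.

The answer is as follows.

1. A tempered representation restricts to each $G_n$ as a sum of unitary principal series of a larger $G_N$ does. Its local equivalence class is given by an inductive system $\Sigma$ of representations of the compact groups $U(n;\mathbb F)$, and every $\Sigma$ occurs (Theorem 4.3).
2. A nontempered factor representation is a limit $J(\sigma,\tau)$ of Langlands subrepresentations. Here $1\le k\le p$, $\sigma$ is an irreducible representation of $GL(k,\mathbb F)$, and $\tau$ is a tempered factor representation of $U(p-k,\infty;\mathbb F)$. These data are unique (Theorem 6.2).
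3. The data that occur are listed in Theorem 7.7. For $\mathbb F=\mathbb R$, up to sign characters, $\sigma=S_\alpha\otimes|\det|^s$ is finite dimensional, the Young diagrams in the inductive system of $\tau$ have a finite maximal number $r$ of rows, and
$$s-r-(p-k)\in\{\ell(\alpha),\ell(\alpha)+1,\dots,k-1\}\cup(k-1,\infty).$$

The closest earlier work is that of Olshanski [O1], [O2]. He treated the *admissible* representations of these groups, which are those that are weakly continuous on $U(\infty;\mathbb F)$, and described them by restriction of highest weight representations. They belong to the case where $k=p$ and $\tau$ is a tensor representation. Neretin and Olshanski [NO] studied their boundary values. The admissible theory in infinite rank is developed in [O3] and [Ns]. Without admissibility, direct limit groups are in general not of type I and have been considered out of reach; see [Ne, §1]. Strătilă and Voiculescu [SV] found the primitive ideals for the compact limit $U(\infty)$. Families of representations of noncompact limits are constructed in [Na], [Ha] and [W2].

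Section 2 recalls the finite dimensional facts that we need. The first issue is the tempered dual. Tempered matrix coefficients of $G$ decrease faster than every exponential on each $G_n$, so their Fourier transforms extend to the nonunitary principal series. Section 4 combines this with a subquotient theorem proved in Section 3.

The second issue is to attach Langlands data to a representation of $G$. Section 5 constructs a boundary value functor that commutes with restriction. Section 6 shows that the Langlands exponents stabilize along the direct system.

The third issue is unitarity. In Section 7 we show that the Knapp–Stein form tends, as $n\to\infty$, to the reproducing kernel of a highest weight module. Section 8 applies the method to Wolf's diagonal embedding direct limits that are not of classical type. Section 9 returns to his question on the other tempered series.

Tempered representations are classified here only up to local equivalence. Limits of classical type and infinite real rank are not treated.

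## 2. Langlands Exponents for the Finite Dimensional Groups

Put $d=\dim_{\mathbb R}\mathbb F$ and drop $\mathbb F$ from the names of unitary groups. Let $V_n$ be the right $\mathbb F$-space with a hermitian form $\langle\,,\rangle$, conjugate linear in the first variable, and an orthonormal basis $\mathbf e_1,\dots,\mathbf e_p$ (positive), $\mathbf f_1,\dots,\mathbf f_n$ (negative). Its isometry group is $G_n=U(p,n)$, and $G=\varinjlim G_n$. We write $U(n)$ for the subgroup that fixes the $\mathbf e_i$, and $K_n=U(p)\times U(n)$.

We take $n>p$. For $\mathbb F=\mathbb R$ we apply finite dimensional theory to $U(p,n)$ only when $p+n$ is odd. Those groups are cofinal and of Harish-Chandra class.

Let $y_i^\pm=(\mathbf e_i\pm\mathbf f_i)/\sqrt2$. The split torus $A$ consists of the $a(t)$, $t\in\mathbb R^p$, with $a(t)y_i^\pm=e^{\pm t_i}y_i^\pm$. Its centralizer in $K_n$ is $M_n=U(1)^p\times U(n-p)$. The positive chamber is $t_1\ge\dots\ge t_p\ge t_{p+1}:=0$, and
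$$\rho_{n,i}=\tfrac d2(n+p+2-2i)-1. \tag{2.1}$$
As in [W1], nilradicals are sums of negative root spaces. We write $\nu'\preceq\nu$ if $\nu'(t)\le\nu(t)$ on the chamber.

Let $\pi$ be an irreducible unitary representation of $G_n$, and let $\nu(\pi)$ be the real part of its continuous Langlands parameter. It is the least dominant $\nu$ such that the $K_n$-finite coefficients are bounded on the chamber by a polynomial times $e^{(\nu-\rho_n)(t)}$; see [BW, Ch. IV]. That bound can be written
$$\exp\Big(-\sum_jE_j(\pi)(t_j-t_{j+1})\Big),\qquad E_j(\pi)=\sum_{i\le j}\big(\rho_{n,i}-\nu_i(\pi)\big)\ge0. \tag{2.2}$$
For dominant $\nu$, the positive spherical function satisfies [NPP]
$$\varphi_\nu(a(t))\asymp e^{(\nu-\rho_n)(t)}\prod(1+\alpha(t)), \tag{2.3}$$
where the product is over the indivisible positive roots orthogonal to $\nu$.

The *constituents* of a unitary representation of $G_n$ are the irreducibles in its central decomposition. Statements about them are meant almost everywhere. The next lemma is due to Cowling [C].

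**Lemma 2.4.** *Let $\nu$ be dominant and let $\Pi$ be a unitary representation of $G_n$. The following are equivalent.*

(a) *The constituents of $\Pi$ satisfy $\nu(\pi)\preceq\nu$.*

(b) *For $v$ in a generating set, $(\Pi(g)v,v)$ is bounded on $K_na(t)K_n$, $t$ in the chamber, by a polynomial times $e^{(\nu-\rho_n)(t)}$.*

(c) *$|(\Pi(g)v,w)|\le\|v\|_*\|w\|_*\varphi_\nu(g)$, where $\|\cdot\|_*$ is a fixed $K_n$-Sobolev norm.*

**Proof.** Assume (b), and put $\varphi=\varphi_{\nu+\eta\rho_n}$ with $\eta>0$. The vectors with $|(\Pi(g)v,v)|\le C_v\varphi(g)$ form a total set. Let $f,h\in C_c(G_n)$ with $|f|\le h$ and $h$ bi-$K_n$-invariant. Then $(\Pi(f^**f)^mv,v)\le C_v(\int h\varphi)^{2m}$, so $\|\Pi(f)\|\le\int h\varphi$. Take for $f$ a bump function at $g$, convolved with the idempotents of two $K_n$-types, and let $\eta\to0$. This gives
$$\|P_\kappa\Pi(g)P_{\kappa'}\|\le(\dim\kappa\,\dim\kappa')^2\varphi_\nu(g).$$
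This inequality implies (c), and (c) implies (b). The inequality holds for $\Pi$ if and only if it holds for the constituents, and for those it is equivalent to (a). □

Now let $\pi$ be a representation of $G$. As in [SV], the centers of the algebras $\pi(G_n)''$ commute, and so define a spectral measure on the space of *paths* $(\pi_n)\in\prod\widehat{G_n}$. Given $\pi_N$, the term $\pi_n$ for $n<N$ is distributed as a constituent of $\pi_N|_{G_n}$. A tail event defines a central projection of $\pi(G)''$. Hence *if $\pi$ is a factor representation, every tail function is constant almost everywhere.*

## 3. A Subquotient Theorem

Write $I_N(\omega,\mu,\lambda)$ for the normalized principal series of $G_N$, where $\omega\otimes\mu$ is a type of $U(1)^p\times U(N-p)$ and $\lambda\in\mathfrak a_{\mathbb C}^*$. We need a relative form of the subquotient theorem of Harish-Chandra and Lepowsky [L]. The proof uses Harish-Chandra's recursion for radial parts.

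**Proposition 3.1.** *Let $N>n+p$. Let $\pi$ and $\pi'$ be irreducible unitary representations of $G_N$ and $G_n$, with a nonzero continuous $G_n$-map $\pi^\infty\to\pi'$. Then $\pi$ is a subquotient of some $I_N(\omega,\mu,\lambda)$ such that $\mu$ and $\pi'$ have a $U(n)$-type in common.*

**Proof.** We omit the index $N$ from $K$, $M$ and $\mathfrak g$. The group $G'=G_n\times U(N-n)$ is the fixed point set of an involution $\varsigma$ that commutes with the Cartan involution $\theta$. Passing to an isotypic component for $U(N-n)$, we obtain a nonzero $G'$-map $B:\pi^\infty\to W=(\pi'\otimes\gamma)^\infty$ for some type $\gamma$ of $U(N-n)$.

In this proof we use the split torus that pairs $\mathbf e_i$ with $\mathbf f_{n+i}$. Then $\varsigma=-1$ on $\mathfrak a$, and $U(n)\subset M\cap G'$. The set $G'A^+K$ is open and dense. The open chamber $A^+$ is a slice for $G'\times K$, with stabilizer $M\cap G'$.

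Fix a $K$-type $\kappa$ of $\pi$. The algebra $R=\operatorname{End}_{\mathfrak g,K}(\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak k)}\kappa)$ acts on $\operatorname{Hom}_K(\kappa,V)$ for every $(\mathfrak g,K)$-module $V$. If $V$ is irreducible and contains $\kappa$, this $R$-module is simple and determines $V$. Reduction modulo $\mathfrak n\,\mathcal U(\mathfrak g)$ gives a homomorphism $u\mapsto u_0$ from $R$ to $\mathcal U(\mathfrak a)\otimes\operatorname{End}_M(\kappa)$. Its specializations give the action of $R$ on the principal series.

Let $\kappa_1\subset\kappa$ be the sum of the $M$-types that share a $U(n)$-type with $\pi'$. We claim that *if $u_0$ vanishes on $\kappa_1$, then $u$ annihilates $\operatorname{Hom}_K(\kappa,\pi)$.*

The algebra $R$ acts by differential operators on the smooth functions $F:G_N\to\operatorname{Hom}(\kappa,W)$ with $F(g'gk)=g'F(g)k$. On $A^+$ these are locally arbitrary smooth functions with values in $\mathcal E=\operatorname{Hom}_{M\cap G'}(\kappa,W)$. If $Y\in\mathfrak g^{-\alpha}$ and $\varsigma\theta Y=\pm Y$, then
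$$(a^\alpha\mp a^{-\alpha})Y=\operatorname{Ad}(a^{-1})(Y+\varsigma Y)\mp a^{-\alpha}(Y+\theta Y).$$
By induction on the degree, the radial part of $u$ therefore has a convergent expansion $\sum_\beta a^{-\beta}u_\beta$ on $A^+$. Here $\beta$ runs over sums of positive roots, $u_\beta$ is a polynomial on $\mathfrak a_{\mathbb C}^*$ with values in $\operatorname{End}\mathcal E$, and the term $\beta=0$ is given by $u_0$.

That term is zero, since elements of $\mathcal E$ vanish on the $M$-complement of $\kappa_1$. Suppose that $\beta$ is minimal with $u_\beta\neq0$. As $u$ commutes with the Casimir element $\Omega$,
$$\Omega_0(\lambda-\beta)u_\beta(\lambda)=u_\beta(\lambda)\Omega_0(\lambda).$$
Now $\Omega_0(\lambda)$ is the sum of $\langle\lambda,\lambda\rangle$, a scalar linear term and a constant operator. So $\langle\lambda,\beta\rangle$ times the leading term of $u_\beta$ is zero. Thus $\beta=0$, a contradiction. It follows that $u$ annihilates every $F$. Taking $F(g)=B\pi(g)\phi$ with $\phi\in\operatorname{Hom}_K(\kappa,\pi)$, and using irreducibility, we obtain the claim.

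Thus $\operatorname{Hom}_K(\kappa,\pi)$ is a simple module for the image $\bar R$ of $R$ in $\mathcal A=\mathcal U(\mathfrak a)\otimes\operatorname{End}_M(\kappa_1)$. The algebra $\mathcal A$ is finite over the center of $\mathcal U(\mathfrak g)$. Let $\mathfrak i$ be the kernel of the infinitesimal character of $\pi$. By the Artin–Rees lemma, $\bar R\cap\mathfrak i^j\mathcal A\subset\mathfrak i\bar R$ for large $j$. So our simple module is a subquotient of the finite dimensional module $\mathcal A/\mathfrak i^j\mathcal A$. The $\mathcal A$-composition factors of the latter are spaces $\operatorname{Hom}_K(\kappa,I_N(\omega,\mu,\lambda))$ with $\omega\otimes\mu\subset\kappa_1$. The proposition follows. □

## 4. Tempered Series for the Limit Groups

The first lemma applies to any strict direct limit of linear reductive groups with compact centers. Let $\mathcal H^\infty$ be the space of vectors that are smooth for every $G_n$. It is dense [D]. Let $\mathcal I_n$ be the span of the complex conjugates of the coefficients of such vectors, restricted to $G_n$.

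**Lemma 4.1.** *Suppose that, for every $n$, the functions in $\mathcal I_n$ decrease faster than every exponential.*

1. *The spectral measure class of $\pi|_{G_n}$ is Plancherel measure, restricted to the set of irreducibles on which $\mathcal I_n$ acts nontrivially.*
2. *If $\mathcal I_n$ acts nontrivially on a subquotient of a principal series, unitary or not, then it acts nontrivially on almost all unitary principal series with the same $M_n$-type.*

**Proof.** If $F(g)=(\pi(g)v,v)$ is integrable, the spectral measure of $v$ is $\operatorname{tr}\pi'(\bar F)\,d\pi'$, by Fourier inversion. That gives (1). The integral of an element of $\mathcal I_n$ against a coefficient of the principal series is entire in $\lambda$. That gives (2). □

Recall that these families of unitary principal series have Plancherel density that is positive almost everywhere.

An *inductive system* $\Sigma$ is a sequence of nonempty sets $\Sigma_n\subset\widehat{U(n)}$ such that $\Sigma_n$ is the set of types occurring in the members of $\Sigma_{n+1}$. It is *prime* if any two of its members occur in a common member. Put
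$$L_n(\Sigma)=\bigoplus_{\delta\in\Sigma_n}\operatorname{Ind}_{U(n)}^{G_n}\delta .$$
Its spectral class is Plancherel measure on the irreducibles that contain a type from $\Sigma_n$.

**Lemma 4.2.**

1. *If $N>n+p$ and $\lambda$ is imaginary, then $I_N(\omega,\mu,\lambda)|_{G_n}\approx\operatorname{Ind}_{U(n)}^{G_n}(\mu|_{U(n)})$.*
2. *$L_N(\Sigma)|_{G_n}\approx L_n(\Sigma)$ for $N\ge n$.*
3. *The $U(n)$-types of $L_n(\Sigma)$ are those that contain a member of $\Sigma_{n-p}$. The $U(n)$-types of $I_n(\omega,\mu,\lambda)$ are those that contain $\mu$.*

**Proof.** We use Mackey's subgroup theorem. A generic isotropic $p$-plane in $V_N$ projects injectively to $V_n^\perp$. So its stabilizer in $G_n$ fixes it pointwise. Its projection to $V_n$ is a positive $p$-plane, so that stabilizer is conjugate to $U(n)$, and it acts on the fiber by $\mu|_{U(n)}$. This gives (1).

Next, $G_N/U(N)$ is the space of positive orthonormal $p$-frames, and such a frame projects to a positive frame in $V_n$. This gives (2). The generic stabilizer of $U(n)$ on $G_n/U(n)$, and its stabilizer on $K_n/M_n$, are conjugate to $U(n-p)$. This gives (3). □

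**Theorem 4.3.** *Let $\pi\ne0$ be a tempered representation of $U(p,\infty)$. There is a unique inductive system $\Sigma=\Sigma(\pi)$ such that $\pi|_{G_n}\approx L_n(\Sigma)$ for all $n$. Every inductive system occurs. The systems of factor representations are exactly the prime ones, and each prime system belongs to an irreducible representation.*

**Proof.** The case $p=0$ is elementary, so let $p\ge1$. Apply Lemma 2.4(c) to $G_N$ with $\nu=0$. Since $\rho_{N,p}\to\infty$, the hypothesis of Lemma 4.1 holds. Let $\Sigma_{N-p}$ be the set of $\mu$ such that $\mathcal I_N$ acts nontrivially on some $I_N(\omega,\mu,\lambda)$. Equivalently, $\pi|_{G_N}$ charges the corresponding unitary principal series. We claim that
$$\pi|_{G_n}\approx\bigoplus_{\mu\in\Sigma_{N-p}}\operatorname{Ind}_{U(n)}^{G_n}(\mu|_{U(n)})\qquad(N>n+p). \tag{4.4}$$

By Lemma 4.2(1), the right side is contained in a multiple of the left side. For the converse, consider a generic path. The algebraic span $\mathcal I_N$ acts nontrivially on $\pi_N$. Since $\pi_N^\infty$ is nuclear, the decomposition of $\pi_N|_{G_n}$ is defined pointwise on it [B]. So there is a nonzero continuous $G_n$-map $\pi_N^\infty\to\pi_n$. By Proposition 3.1, $\pi_N$ is a subquotient of some $I_N(\omega,\mu,\lambda)$ where $\mu$ shares a $U(n)$-type with $\pi_n$. Then $\mu\in\Sigma_{N-p}$. With Lemma 4.1(1), this proves (4.4).

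By Lemma 4.2(3), the right side of (4.4) charges the principal series with $M_n$-type $\omega\otimes\mu'$ exactly when $\mu'$ occurs in a member of $\Sigma_{N-p}$. So $\Sigma_{n-p}$ is the restriction of $\Sigma_{N-p}$ for all large $N$. Hence $\Sigma$ is an inductive system, (4.4) reads $\pi|_{G_n}\approx L_n(\Sigma)$, and $\Sigma$ is unique.

Given any $\Sigma$, Lemma 4.2(2) shows that the infinite multiples of the $L_n(\Sigma)$ restrict to one another. They therefore define a representation of $G$ with system $\Sigma$.

Let $\pi$ be a factor representation, and suppose that $\delta,\delta'\in\Sigma$ occur in no common member. Each infinite chain in $\Sigma$ generates a subsystem that omits $\delta$ or $\delta'$. So $\Sigma=\Sigma'\cup\Sigma''$ with proper subsystems $\Sigma',\Sigma''$. By Lemma 4.2(2), the events "$\pi_n$ contains a type from $\Sigma_n'$" decrease with $n$, so their intersection is a tail event. The same holds for $\Sigma''$. These two tail events cover almost all paths, so one of them has full measure. Then $\Sigma=\Sigma'$ or $\Sigma=\Sigma''$, a contradiction.

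Finally let $\Sigma$ be prime. It is generated by a chain $\mu^{(i)}\in\Sigma_{N_i-p}$ with $N_{i+1}>N_i+p$. Let $\Pi_i$ be an infinite multiple of $\int^\oplus I_{N_i}(1,\mu^{(i)},\lambda)\,d\lambda$, taken over imaginary $\lambda$. By Lemma 4.2, $\Pi_i$ embeds in $\Pi_{i+1}|_{G_{N_i}}$. The direct limit is tempered, has system $\Sigma$, and almost all of its paths lie eventually in the spectra of the $\Pi_i$. Decompose it into irreducibles. Almost every component charges those spectra for all large $i$, and charges no principal series outside $\Sigma$. So its system is $\Sigma$. □

## 5. Boundary Values

Fix $1\le k\le p$ and put $q=p-k$. Let $y^\pm$ be the frame $(y_1^\pm,\dots,y_k^\pm)$, and let $Q_n$ be the stabilizer of the span of $y^-$. Its Levi component is $GL(k,\mathbb F)\times H_n$, where $H_n=U(q,n-k)$ and $x\in GL(k,\mathbb F)$ acts by $y^-\mapsto y^-x$, $y^+\mapsto y^+(x^*)^{-1}$. Let $a_t=\exp(tX)$ be the scalar $e^{-t}\in GL(k,\mathbb F)$. Let $w_0\in K_n$ change the signs of $\mathbf f_1,\dots,\mathbf f_k$. Then $w_0$ commutes with $H_n$, and $w_0xw_0=(x^*)^{-1}$.

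Let $\sigma$ be an irreducible Casselman–Wallach representation of $GL(k,\mathbb F)$, and let $\tau'$ be an irreducible tempered representation of $H_n$. When the data are in the Langlands range, the *unnormalized* induced representation $\operatorname{Ind}_{Q_n}^{G_n}(\sigma\otimes\tau')$ has a unique irreducible subrepresentation $J_n(\sigma,\tau')$. For fixed $\sigma$ this is so for all large $n$. The irreducibles with $\nu_k>0=\nu_{k+1}$ are of this form, with unique $\sigma$ and $\tau'$, and these data depend in a Borel way on the representation. If $\sigma(e^t)=e^{tT'}$, then $E_k=\operatorname{Re}T'$.

Fix $T\ge0$ and take $n$ so large that $\rho_{n,k}>T$. Let $\mathcal R_n(T)$ be the class of unitary representations of $G_n$ that satisfy Lemma 2.4 with
$$\nu=(\rho_{n,1},\dots,\rho_{n,k-1},\rho_{n,k}-T,0,\dots,0).$$
The corresponding exponential bound is
$$\exp\Big(-Tt_k-\sum_{i>k}\rho_{n,i}t_i\Big). \tag{5.1}$$
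The constituents have $E_k\ge T$. Call one *top* if $E_k=T$. The top constituents are exactly the unitary $J_n(\sigma,\tau')$ with $\operatorname{Re}T'=T$.

For such a constituent $\pi'$, Langlands' limit formula states that
$$\lim_{t\to\infty}e^{tT'}(\pi'(a_t)v,w)=\langle\beta v,\beta'w\rangle. \tag{5.2}$$
Here $\beta$ is evaluation at $1$, with values in $\sigma\otimes\tau'$, and $\beta'$ is the corresponding map to the dual for the opposite parabolic. Both have dense image. See [BW, Ch. IV] or [Wa, §5.3]. The formula is usually stated for tempered inducing data. Its proof applies with $\Xi$ replaced by the spherical function $\varphi_{\nu(\pi')}$ of the Levi component, because $\nu(\pi')$ is strictly positive on the positive roots outside that component.

Since $\pi'(w_0a_t)$ is self-adjoint, (5.2) forces $T'=T$. For $\Pi\in\mathcal R_n(T)$ and smooth vectors $v,w$, define
$$[v,w]=\lim_{t\to\infty}e^{tT}(\Pi(w_0a_t)v,w). \tag{5.3}$$
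By (2.3) and Lemma 2.4(c), the expression under the limit is at most $C\|v\|_*\|w\|_*$, uniformly in $t$ and in the constituents. By dominated convergence the limit exists, it is a continuous hermitian form, and it is the integral of the forms of the top constituents. It is $H_n$-invariant, and $[\Pi(x)v,w]=[v,\Pi(x^*)w]$.

It follows from (5.2) that $\sigma$ has a nondegenerate hermitian form with $[\sigma(x)u,u']=[u,\sigma(x^*)u']$. On $J_n(\sigma,\tau')$, the form (5.3) is a nonzero real multiple of its tensor product with the inner product of $\tau'$.

Fix $\sigma$, such a form, and a $U(k)$-finite vector $u_0$ with $[u_0,u_0]=1$. By Burnside's theorem there is a test function $\phi$ on $GL(k,\mathbb F)$ with $\sigma(\phi)u=[u,u_0]u_0$. Put
$$b(v,w)=[\Pi(\phi)v,\Pi(\phi)w].$$
On $J_n(\sigma,\tau')$ this form is semidefinite, and the associated Hilbert space is $\tau'$.

Say that $\Pi\in\mathcal R_n(T)$ has *type $\sigma$* if all its top constituents have the form $J_n(\sigma,\tau')$. Its top part then splits as $\Pi^+\oplus\Pi^-$ according to the sign of $b$. Let $\Phi(\Pi)$ be the direct sum of the Hilbert spaces obtained from the smooth vectors of $\Pi^\pm$ with the forms $\pm b$. It is a tempered representation of $H_n$.

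**Proposition 5.4.**

1. *$\Phi$ preserves direct integrals. On representations of type $\sigma$ with only top constituents, it is a fully faithful $*$-functor.*
2. *Let $G'=U(p',n')\subset G_n$, with $k\le p'\le p$ and with $n'$ so large that $\mathcal R_{n'}(T)$ is defined for $G'$. Then restriction to $G'$ preserves the class $\mathcal R(T)$, the type $\sigma$, and the property of having no top part. There is a natural isomorphism*
$$\Phi(\Pi|_{G'})=\Phi(\Pi)|_{U(p'-k,\,n'-k)}.$$

**Proof.** The smooth vectors are stable under the diagonal operators, and countably many of them are dense in almost every fiber. So $\Phi$ carries $\int^\oplus J_n(\sigma,\tau')\otimes\mathcal M_{\tau'}$ to $\int^\oplus\tau'\otimes\mathcal M_{\tau'}$. The map $J_n(\sigma,\tau')\mapsto\tau'$ is Borel and injective. On both sides, therefore, the intertwining operators are the bounded fields of maps between multiplicity spaces. This proves (1).

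The bound (5.1) for $G_n$ implies the bound for $G'$. The $G_n$-smooth vectors are dense in the $G'$-smooth vectors [P], and (5.3) is the same limit for both groups. So the form for $G'$ is the continuous extension of the form for $G_n$. In particular it vanishes if $\Pi$ has no top part.

Suppose that $\Pi=\Pi^+$; the case $\Pi=\Pi^-$ is the same. Then $b\ge0$ on the $G'$-smooth vectors. Also $[\Pi(u)v,w]=0$ whenever $u$ lies in the annihilator of $\sigma$ in the Hecke algebra of $(\mathfrak{gl}(k,\mathbb F),U(k))$. That algebra has countable dimension. Applying spectral projections of $\Pi|_{G'}$ to $v$, we see that both statements hold for the constituents of $\Pi|_{G'}$. An irreducible Harish-Chandra module is determined by its annihilator in the Hecke algebra. So the top constituents have type $\sigma$ and positive sign. The two completions agree by density. □

## 6. Langlands Classification for the Limit Groups

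Let $\pi$ be an irreducible representation of $G_n$ with infinitesimal character $\Lambda$, and let $W_{\mathbb C}$ be the complex Weyl group. Put
$$\mathcal Y(\pi)=\{\operatorname{Re}\Lambda(X'):X'\in W_{\mathbb C}X\}+\tfrac12\mathbb Z .$$
The coordinates of $X$ are $0$ and $\pm1$. By the subquotient theorem, at most $2p$ coordinates of $\Lambda$ lie outside $\frac12\mathbb Z$. So $\mathcal Y(\pi)$ consists of at most $3^{2p}$ cosets of $\frac12\mathbb Z$, whatever $n$ is. Put $R_n=\sum_i\rho_{n,i}$.

**Lemma 6.1.** *Let $\Pi$ be an irreducible unitary representation of $G_N$ with $E_j(\Pi)\ge R_n$ for all $j>k$. Let $\pi'$ be a constituent of $\Pi|_{G_n}$ with $E_k(\pi')<\rho_{n,k}$. Then $\mathcal Y(\Pi)\cap\mathcal Y(\pi')$ contains a number $\xi$ with $E_k(\Pi)\le\xi\le E_k(\pi')$.*

**Proof.** Let $V$ be the Harish-Chandra module of $\Pi$, and let $\mathfrak n$ be the nilradical for $Q_N$. The completion $\widehat V=\varprojlim V/\mathfrak n^mV$ is a $\mathfrak g_N$-module. It is the product of the generalized eigenspaces $\widehat V_\xi$ of $X$, with eigenvalues $-\xi$, and each of these is annihilated by a power of $X+\xi$. Only finitely many $\xi$ have real part below a given bound. The Casselman–Osborne lemma gives $\operatorname{Re}\xi\in\mathcal Y(\Pi)$. The leading exponents of the Jacquet module are those of the matrix coefficients [HS, §6], so $\operatorname{Re}\xi\ge E_k(\Pi)$.

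Let $z_\xi$ be the central element of $\mathcal U(\mathfrak g_n)$ given by the invariant polynomial
$$\Lambda\mapsto\prod_{X'\in W_{\mathbb C}X}\big(\Lambda(X')-\rho_n(X)+\xi\big).$$
It commutes with $X$. On vectors annihilated by $\theta\mathfrak n\cap\mathfrak g_n$ it acts by its Harish-Chandra projection, which is divisible by $X+\xi$.

Fix a rational $c$ with $0\le c<\rho_{n,k}$. We claim that some product $z$ of the $z_\xi$ with $\operatorname{Re}\xi\le c$ annihilates all the $\widehat V_\xi$ with $\operatorname{Re}\xi\le c$. Suppose that $z'$ annihilates the spaces of smaller real part than $\xi$. Since $\theta\mathfrak n$ lowers $\xi$, the space $z'\widehat V_\xi$ is annihilated by $\theta\mathfrak n\cap\mathfrak g_n$, hence by a power of $z_\xi$. The claim follows by induction.

Let $v\in zV$, $w\in V$ and $m>c$. There is a polynomial $P$, whose roots all have real part less than $-c$, such that $P(X)v\in\mathfrak n^mV$. Write a point of the chamber as $t=t'+sX$ with $s=t_k-t_{k+1}$, and put $f(s)=(\Pi(a(t')a_s)v,w)$.

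By (2.2), all $K_N$-finite coefficients are $O(e^{-R_nt_{k+1}})$, up to polynomial factors. This bounds the derivatives of $f$ at $0$. Moving a root vector of $\mathfrak n$ across $a(t)$ gains a factor $e^{-s}$, so $P(d/ds)f=O(e^{-ms-R_nt_{k+1}})$. Solving this equation gives $f=O(e^{-cs-R_nt_{k+1}})$, again up to polynomial factors.

This implies (5.1) with $T=c$, and $zV$ is $K_n$-stable. By Lemma 2.4, the $G_n$-representation generated by $zV$ lies in $\mathcal R_n(c)$. Hence $z$ vanishes on the constituents $\pi'$ with $E_k(\pi')<c$. For such a $\pi'$, some $\xi$ with $\operatorname{Re}\xi\le c$ has $\operatorname{Re}\xi\in\mathcal Y(\pi')$. Let $c$ decrease to $E_k(\pi')$, and use that $\mathcal Y(\pi')$ is discrete. □

Let $\tau\neq0$ be a tempered representation of $H=\varinjlim H_n=U(q,\infty)$. Call the pair $(\sigma,\tau)$ *unitary* if, for all large $n$, $J_n(\sigma,\tau')$ is unitarizable for the constituents $\tau'$ of $\tau|_{H_n}$.

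In that case there is a representation $\Pi_n$ of type $\sigma$, with only top constituents, such that $\Phi(\Pi_n)=\tau|_{H_n}$. By Proposition 5.4, the identity of $\tau$ gives compatible isometries of $\Pi_n$ onto the top parts of the $\Pi_N|_{G_n}$. Define
$$J(\sigma,\tau)=\varinjlim\Pi_n .$$
Its restriction to $G_n$ lies in $\mathcal R_n(T)$ and has top part $\Pi_n$.

**Theorem 6.2.**

1. *Every nontempered factor representation of $U(p,\infty)$ is equivalent to some $J(\sigma,\tau)$. The integer $k$ and the classes of $\sigma$ and $\tau$ are unique.*
2. *$\Phi$ gives a $*$-preserving isomorphism $\operatorname{Hom}_G(J(\sigma,\tau),J(\sigma,\tilde\tau))\cong\operatorname{Hom}_H(\tau,\tilde\tau)$. In particular $J(\sigma,\tau)$ is irreducible, or a factor representation, exactly when $\tau$ is.*
3. *The pair $(\sigma,\Sigma(\tau))$ is a complete invariant of $J(\sigma,\tau)$ for local equivalence.*

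**Proof.** Let $\pi$ be a factor representation. Let $m_j(n)$ be the essential infimum of $E_j$ on the constituents of $\pi|_{G_n}$. If $m_j(N)\to\infty$ for all $j$, then (2.2) and Lemma 2.4 show that $\pi$ is tempered. Otherwise let $k$ be the largest index for which $T=\liminf m_k(N)$ is finite. Apply (2.2) on $G_N$, restrict to $G_n$, and let $N\to\infty$. By Lemma 2.4, $\pi|_{G_n}\in\mathcal R_n(T)$ for large $n$.

We must show that the value $T$ is attained. Pass to a subsequence of indices along which $m_k(n)\to T$, $\rho_{n,k}>T+1$, and Lemma 6.1 applies to every pair $n<N$. On almost every path, $E(n)=\min(E_k(\pi_n),T+1)$ is then nonincreasing. Its limit is a tail function, hence constant, hence equal to $T$.

Suppose that $E(n)>T$ for all $n$. Choose $n_1<n_2<\cdots$ with
$$E(n_1)<T+\tfrac12,\qquad E(n_{i+1})<\min\big(\mathcal Y(\pi_{n_i})\cap(T,\infty)\big).$$
The sets $\mathcal Y(\pi_{n_i})\cap(T,E(n_i)]$ are disjoint subsets of $(T,T+\frac12)$. By Lemma 6.1, $\mathcal Y(\pi_N)$ meets each of those with $n_i<N$. But it has at most $3^{2p}$ points in that interval. For large $N$ this is a contradiction.

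So almost every path is eventually top. By Proposition 5.4(2), the projections onto the top parts of the $\pi|_{G_n}$ increase with $n$, and we have shown that they tend to $1$. The same proposition, applied to irreducible representations, shows that $\sigma$ is constant along a path once the path is top. Its eventual value is a tail function, so every $\pi|_{G_n}$ has one and the same type $\sigma$. The $\Phi(\pi|_{G_n})$ are the restrictions of one tempered representation $\tau$ of $H$, and $\pi\cong J(\sigma,\tau)$.

For any $J(\sigma,\tau)$ we have $m_k(n)=T$, and $m_j(n)\to\infty$ for $j>k$. So $k$, $T$ and $\sigma$ are determined by the local equivalence class, and $\tau$ is recovered by $\Phi$. This proves (1).

An $H$-map $\tau\to\tilde\tau$ corresponds to unique $G_n$-maps $\Pi_n\to\tilde\Pi_n$ of the same norm. They are compatible by uniqueness, so they define a $G$-map. Every $G$-map arises in this way. This proves (2).

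Finally, $J(\sigma,\tau)|_{G_n}$ is the increasing union of the $\Pi_N|_{G_n}$, and $\Phi$ preserves and reflects quasi-equivalence of top parts. So (3) follows from Theorem 4.3. □

## 7. Unitarity

An $\mathbb F$-matrix $x$ has associated complex matrices $x_\iota$. For $\mathbb R$ there is one, namely $x$. For $\mathbb C$ there are two, $x_+=x$ and $x_-=\bar x$. For $\mathbb H$ there is one, of twice the size. Put $\varepsilon=2$ for $\mathbb H$ and $\varepsilon=1$ otherwise. Write $S_\alpha$ for the Schur functor of a partition $\alpha$, and $\ell(\alpha)$ for its number of rows.

The types of $U(n)$ have their usual labels. These are partitions whose first two columns have total length at most $n$ for $\mathbb R$, signatures for $\mathbb C$, and partitions with at most $n$ rows for $\mathbb H$. A type $\delta$ of $U(n)$ occurs in a type $\mu$ of $U(N)$ if and only if
$$\mu_i\ge\delta_i\ge\mu_{i+\varepsilon(N-n)}\quad\text{for all } i\quad(i\le n\text{ if }\mathbb F=\mathbb C). \tag{7.1}$$

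For $\mathbb R$ and $\mathbb H$ put $\mu_\iota=\mu$. For $\mathbb C$, let $\mu_+$ consist of the absolute values of the negative entries of $\mu$, and let $\mu_-$ consist of the positive entries. Then $\mu$ is the traceless part of $\mathbf S_\mu(h)=\bigotimes_\iota S_{\mu_\iota}(\overline{h_\iota})$. Define
$$r_\iota(\Sigma)=\sup_{\mu\in\Sigma}\ell(\mu_\iota).$$

The finite dimensional irreducible representations of $GL(k,\mathbb F)$ with real infinitesimal character are
$$\sigma(x)=\bigotimes_\iota S_{\alpha_\iota}(x_\iota)(\det x_\iota)^{s_\iota},\qquad \ell(\alpha_\iota)<\varepsilon k,\quad s_\iota\in\mathbb R. \tag{7.2}$$
For $\mathbb C$ we require $s_+-s_-\in\mathbb Z$. For $\mathbb R$, $(\det x)^s$ stands for either $|\det x|^s$ or $|\det x|^s\operatorname{sgn}\det x$. Put
$$\mathcal W_m(\alpha,r)=\{\ell(\alpha)+r,\ \ell(\alpha)+r+1,\ \dots,\ m-1+r\}\cup(m-1+r,\infty). \tag{7.3}$$

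We use the classification of unitary highest weight modules of $\mathfrak u(m,n)$ [EHW], [J] in the following form. Let $\ell(\alpha)<m$. On the unit ball of complex $n\times m$ matrices, the kernel
$$\det(1-Z^*Z')^{-s}\,S_\alpha(1-Z^*Z')^{-1}\otimes S_\kappa(1-\bar ZZ'^{\,t})^{-1} \tag{7.4}$$
is positive definite for all $n$ if and only if $s\in\mathcal W_m(\alpha,\ell(\kappa))$. The use of these kernels for limit groups goes back to [O2] and [NO].

Write $J_N^{(k)}$ for $J_N$ in the case $p=k$.

**Proposition 7.5.** *Let $\sigma$ be an irreducible representation of $GL(k,\mathbb F)$, and fix partitions $\mu_\iota$.*

1. *If $J^{(k)}_N(\sigma,\mu)$ is unitarizable for infinitely many $N$, then $\sigma$ has the form (7.2), with $s_\iota\in\mathcal W_{\varepsilon k}(\alpha_\iota,\ell(\mu_\iota))$ for all $\iota$.*
2. *Conversely, under that condition $J_N^{(k)}(\sigma,\mu)$ is unitarizable whenever $\mu$ is a type of $U(N-k)$ and $N\ge N(\sigma)$, a bound that does not depend on $\mu$.*

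**Proof.** In both cases $\sigma$ has a hermitian form as in Section 5. Consider triples $(y,u,\xi)$, where $y$ is a positive or isotropic $k$-frame, $u\in\sigma$ and $\xi\in\mathbf S_\mu(y^\perp)$. We give $y^\perp$ the semidefinite form $-\langle\,,\rangle$. When $\langle y,y'\rangle$ is invertible, put
$$\mathcal K=[\sigma(\langle y,y'\rangle^{-1})u,u']\ \big(\mathbf S_\mu(\Theta)\xi,\xi'\big),\qquad \Theta v=v-y\langle y',y\rangle^{-1}\langle y',v\rangle. \tag{7.6}$$
The map $\Theta:y^\perp\to y'^\perp$ is a contraction, and for isotropic frames it is an isometry modulo the radicals. The kernel $\mathcal K$ is hermitian and $U(k,N)$-invariant. It is unchanged when $(y,u)$ is replaced by $(yx,\sigma(x^*)u)$.

On isotropic frames and traceless $\xi$, $\mathcal K$ is the kernel of the standard intertwining integral, whose image is $J_N^{(k)}(\sigma,\mu)$. So that representation is unitarizable if and only if the double integral of $\mathcal K$ against smooth sections is semidefinite.

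Fix a positive orthonormal frame $y$. The isotropic $k$-planes are parameterized by the frames $y+z$, with $z$ a negative orthonormal frame in $y^\perp$. If $z$ is uniformly distributed and $z''$ is another such frame, then $Z=-\langle z,z''\rangle$ is distributed as a $k\times k$ corner of a Haar element of $U(N)$. Its density is proportional to $\det(1-Z^*Z)^{\frac d2(N-2k+1)-1}$. So $Z\to0$ in probability, and each moment of $(1-\|Z\|)^{-1}$ is bounded for large $N$.

To prove (1), pass to a subsequence, and change the sign of the form on $\sigma$ if necessary, so that the integrals are nonnegative. Take finitely many triples $(y,u,\xi)$ with $y$ positive orthonormal, all in a fixed $V_n$. To each one attach the smooth section whose value at $y+z$ is $u\otimes\xi_z$. Here $\xi_z$ is the traceless part of the projection of $\xi$ to $\mathbf S_\mu((y,z)^\perp)$.

Let $N\to\infty$. The inner products of independent frames $z,z'$ with each other, and with fixed vectors, tend to $0$ in probability. The trace components of the projected tensors have norm $O(N^{-1/2})$. So the integrand tends in probability to the value of $\mathcal K$ on the original triples.

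The integrands are also uniformly integrable. Indeed $y'+z'=(y+z'')x$ with $x$ and $x^{-1}$ bounded, so $\langle y+z,y'+z'\rangle=(1-Z)x$, and coefficients of $\sigma$ have moderate growth. We conclude that $\mathcal K$ is positive definite on positive frames.

Taking $y=y'$, we see that the form on $\sigma$ is positive definite. The compact part of $\mathfrak{gl}(k,\mathbb F)$ acts by skew operators and the hermitian part by symmetric operators. So the Casimir eigenvalue of $\sigma$ bounds those of its $U(k)$-types. Hence $\sigma$ is finite dimensional, and it has the form (7.2).

Now take $y=\binom1Z$, and trivialize $y^\perp$ by the frame $\binom{Z^*}1(1-ZZ^*)^{-1}$. Then $\mathcal K$ becomes
$$\sigma(1-Z^*Z')^{-1}\otimes\mathbf S_\mu(1-ZZ'^*)^{-1}.$$
This is the product over $\iota$ of the kernels (7.4), restricted by $Z\mapsto(Z_\iota)$ to a real form of the product of the complex balls. Positivity of a sesquiholomorphic kernel is positivity of its matrix of Taylor coefficients at $0$, so it can be tested on a real form. Each factor is the identity at the origin, so the product is positive definite exactly when each factor is. Thus $\mathcal K$ is positive definite on positive frames for all $n$ exactly under the stated condition. This proves (1).

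For (2), let $\mathbf e=(\mathbf e_1,\dots,\mathbf e_k)$. A smooth section is a function of $z$ with values in $\sigma\otimes\mathbf S_\mu((\mathbf e,z)^\perp)$. Place these values at the positive frames $\mathbf e+\eta z$, where $0<\eta<1$. The double integral of $\mathcal K$ is then nonnegative. Its integrand is bounded by $C(1-\|\langle z,z'\rangle\|)^{-c}$, uniformly in $\eta$, with $c$ depending only on $\sigma$. For $N\ge N(\sigma)$ we may let $\eta\to1$. □

Now we can state the classification.

**Theorem 7.7.** *The nontempered factor representations of $U(p,\infty;\mathbb F)$ are exactly the $\chi\otimes J(\sigma,\tau)$ with the following data, where $1\le k\le p$ and $q=p-k$.*

- *$\chi$ is an integer power of the determinant, trivial if $\mathbb F=\mathbb H$.*
- *$\tau$ is a tempered factor representation of $U(q,\infty;\mathbb F)$, and $\Sigma=\Sigma(\tau)$ has every $r_\iota(\Sigma)$ finite.*
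- *$\sigma$ is a finite dimensional representation (7.2) of $GL(k,\mathbb F)$ with*
$$s_\iota\in\mathcal W_{\varepsilon k}\big(\alpha_\iota,\ r_\iota(\Sigma)+\varepsilon q\big)\quad\text{for all }\iota. \tag{7.8}$$

*The data are unique up to equivalence, and the representation is irreducible exactly when $\tau$ is. The local equivalence classes correspond bijectively to the triples $(\chi,\sigma,\Sigma)$ as above with $\Sigma$ prime. Each class contains an irreducible representation.*

**Proof.** *Necessity.* Let $\pi=J(\sigma,\tau)$ be a factor representation. Then $\Sigma$ is prime. Restrict to $U(k,n)$ and use Proposition 5.4(2). For all large $n$,
$$J_n^{(k)}(\sigma,\delta)\text{ is unitarizable for every }U(n-k)\text{-type }\delta\text{ of }\tau. \tag{7.9}$$

We first find $\chi$. By (7.1), applied to a member of $\Sigma_{2n}$, each $\Sigma_n$ contains a power of the determinant. For $\mathbb R$ one uses here that $\mu$ or $\mu\otimes\det$ has at most $n$ rows. The set of these powers decreases with $n$, and we claim that it is finite for large $n$.

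Only $\mathbb F=\mathbb C$ needs an argument. Fix $n$ and let $|m|$ be large. Then $J_n^{(k)}(\sigma,\det^m)$ is cohomologically induced, in the good range, from an irreducible representation of $U(k,k)\times U(n-k)$ with the same Langlands exponent $\nu$ [KV, Ch. XI]. In the good range, cohomological induction both preserves and reflects unitarity [V, Theorem 1.3]. So (7.9) would give $\nu_1\le2k-1$. This is false for large $n$, and the claim follows.

Hence one power $\chi$ lies in every $\Sigma_n$. After twisting $\pi$ by $\chi^{-1}$, we may assume that $\Sigma$ contains the trivial types.

Let $\Lambda_\iota^r$ denote the type with $\mu_\iota=(1^r)$ and any other partition empty. Let $r\le r_\iota(\Sigma)$ be finite and let $n$ be large. As $\Sigma$ is prime, it has a member $\mu$ with $\ell(\mu_\iota)\ge r$ that contains the trivial type of $U(n)$. By (7.1), $\mu$ contains the type $\Lambda_\iota^r$ of $U(n)$. By Lemma 4.2(3) and (7.1), $\Lambda_\iota^{r+\varepsilon q}$ is then a $U(n+q)$-type of $\tau$.

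Now (7.9) and Proposition 7.5(1) show that $\sigma$ has the form (7.2), with $s_\iota\in\mathcal W_{\varepsilon k}(\alpha_\iota,r+\varepsilon q)$. In particular $r\le s_\iota$. So $r_\iota(\Sigma)$ is finite, and (7.8) holds.

*Sufficiency.* Assume (7.8). Let $\sigma_0$ be obtained from $\sigma$ by subtracting $\varepsilon q$ from each $s_\iota$. The sets (7.3) decrease as $r$ increases. So, by Proposition 7.5(2), $J_{N-q}^{(k)}(\sigma_0,\mu)$ is unitarizable for all large $N$ and all $\mu\in\Sigma_{N-p}$. Induce it unitarily to $G_N$ from the parabolic subgroup with Levi component $GL(1,\mathbb F)^q\times U(k,N-q)$, using the trivial character on the first factor. Call the result $\mathcal P_\mu$.

Let $I_\mu$ be the unitary principal series of $H_N$ with parameters $(1,\mu,0)$. By (2.1), $\sigma$ for $G_N$ and $\sigma_0$ for $U(k,N-q)$ define the same normalized inducing data. The standard intertwining integral for $\sigma\otimes I_\mu$ is a product of three convergent intertwining integrals. The first moves $GL(k,\mathbb F)$ past $GL(1,\mathbb F)^q$, the second is induced from $U(k,N-q)$, and the third moves $GL(k,\mathbb F)$ back. The image of the second is $\mathcal P_\mu$.

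So $J_N(\sigma,\tau')$ is a subquotient of $\mathcal P_\mu$ for every irreducible summand $\tau'$ of $I_\mu$, and it is therefore unitarizable. Let $\Pi$ be the sum of all these representations, over $\mu\in\Sigma_{N-p}$. For $N>n+q$, Proposition 5.4, Lemma 4.2(1) and Theorem 4.3 give
$$\Phi(\Pi|_{G_n})=\bigoplus_\mu I_\mu|_{H_n}\approx\tau|_{H_n}.$$
Hence the pair $(\sigma,\tau)$ is unitary.

If the $r_\iota(\Sigma)$ are finite, then twisting $\Sigma$ by a nontrivial power of the determinant makes one of them infinite. So $\chi$ is unique. The remaining assertions follow from Theorems 4.3 and 6.2. □

When $k=p$, each $J_n(\sigma,\mu)$ embeds in a principal series induced from the minimal parabolic subgroup. So that case of Theorem 7.7 settles the unitarity of the limit Langlands subrepresentations of the principal series for these groups, with an arbitrary factor representation of the compact limit $U(\infty)$ as inducing datum.

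## 8. Diagonal Embedding Direct Limits

In this section $G=\varinjlim G_n$ is a diagonal embedding direct limit [W1, §9] of connected noncompact simple classical groups. As a $G_n$-module, the defining module $V_N$ of $G_N$ is the sum of a trivial module and $m_{n,N}$ summands, each isomorphic to $V_n$ or its dual. We assume that $G$ is not of classical type, which means that $m_{n,N}\to\infty$ as $N\to\infty$. Let $Z$ be the center of $G$.

**Theorem 8.1.** *Let $\pi$ be a factor representation of $G$ that is not a multiple of the trivial representation, and let $\zeta$ be its central character. Then for all $n$,*
$$\pi|_{G_n}\approx\operatorname{Ind}_{Z\cap G_n}^{G_n}\zeta .$$
*Every character $\zeta$ of $Z$ occurs.*

**Proof.** We may assume that $n$ is large. By Moore's theorem, a $G_N$-fixed vector is fixed by $G$, so there are none. The real rank of $G_N$ tends to infinity.

We use Oh's estimate [Oh, Theorem 1.1]. Let $\mathcal S$ be a strongly orthogonal set of nonmultipliable positive roots of $G_N$. Then coefficients of smooth vectors are bounded on the chamber by a constant times $\prod_{\alpha\in\mathcal S}\Xi(\alpha(t))$, where $\Xi$ is the Harish-Chandra function of $PGL_2$.

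Take $\mathcal S=\{t_i-t_{l+1-i}\}$ in type $A_{l-1}$, $\{t_{2i-1}\pm t_{2i}\}$ in types $B$ and $D$, and $\{2t_i\}$ in types $C$ and $BC$. The bound is then $O(e^{-c\|t\|_N})$. Here $\|t\|_N$ is the sum of the absolute values of the eigenvalues of $t$ on $V_N$, and $c>0$ does not depend on $N$. On $G_n$ we have $\|t\|_N=m_{n,N}\|t\|_n$. So Lemma 4.1 applies. In particular $\pi|_{G_n}$ is contained in a multiple of $\operatorname{Ind}_{Z\cap G_n}^{G_n}\zeta$.

By Lemma 4.1 and the subquotient theorem, $\pi|_{G_N}$ charges a family of unitary principal series. By Mackey's subgroup theorem, the reverse containment will follow once we show that, for large $N$, the generic stabilizer of $G_n$ on the real flag manifold of $G_N$ is $Z\cap G_n$.

A flag determines a line $v\mathbb F\subset V_N$, which is isotropic if there is an invariant form. Choose $D+1$ isomorphic nontrivial summands of $V_N$, where $D=\dim V_n$. For large $N$ the remaining summands contain a hyperbolic plane when there is a form. So, for almost every flag, the components of $v$ in the chosen summands are in general position, and all its components are nonzero.

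Suppose that $g\in G_n$ and $gv=v\lambda$. The first $D$ chosen components form a basis, and $\lambda$ commutes with the coordinates of the last one in that basis. Thus $\lambda$ is central in $\mathbb F$, and $g$ acts by $\lambda$ on those summands. So $g$ is central in $G_n$ and is scalar on every summand. Each of these scalars equals $\lambda$, so $g$ is central in $G_N$. The finite groups $G_n\cap Z(G_N)$ decrease to $Z\cap G_n$, which proves the assertion on stabilizers.

For existence, the infinite multiples of the $\operatorname{Ind}_{Z\cap G_n}^{G_n}\zeta$ restrict to one another, so they define a representation of $G$. Almost every irreducible component of it is nontrivial and has central character $\zeta$. □

## 9. The Other Tempered Series

Wolf [W1, §10] proposed to attach a series of representations of $G$ to each limit of Cartan subgroups. In this section $G$ is $U(p,\infty)$ with $p\ge1$, or one of the groups of Section 8. Our results show that these series cannot be separated by their restrictions to the $G_n$.

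**Corollary 9.1.** *The restriction to $G_n$ of any nonzero tempered representation of $G$ charges the unitary principal series. In particular, it is never a sum of discrete series representations, nor is it carried by the series of any Cartan subgroup that is not maximally split.*

**Proof.** Lemma 4.1 applies, as in the proofs of Theorems 4.3 and 8.1. Combine it with the subquotient theorem. □

We can also say which series admit unitary direct limits of irreducible representations.

**Corollary 9.2.** *Let $\pi$ be a direct limit, under isometric embeddings, of irreducible unitary representations $\pi_n$ of the $G_n$.*

1. *For the groups of Section 8, either $\pi$ is trivial or every $\pi_n$ is in the discrete series.*
2. *For $U(p,\infty)$, either every $\pi_n$ is in the discrete series, or $\pi_n=\chi\otimes J_n(\sigma,\tau_n)$ for all large $n$. In the second case $k$, $\chi$ and $\sigma$ are fixed and as in Theorem 7.7, and $\tau_n$ is in the discrete series of $U(p-k,n-k)$.*

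**Proof.** The representation $\pi$ is irreducible. If it is tempered, then $\pi|_{G_n}$ lies in a multiple of the regular representation, so its irreducible subrepresentation $\pi_n$ is square integrable. With Theorem 8.1, this gives (1) and the first case of (2).

Otherwise $\pi=\chi\otimes J(\sigma,\tau)$. The top projections increase to $1$, so $\chi^{-1}\otimes\pi_n$ is top for large $n$. Its image $\tau_n$ under $\Phi$ is an irreducible subrepresentation of $\tau|_{H_n}$. By Theorem 4.3 it is square integrable. □
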